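# Disjoint arms in the Brownian trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Xie proved, using Liouville quantum gravity, that the planar Brownian trace contains two disjoint arms from distance $\varepsilon$ to distance $1/2$ with probability asymptotic to $C/\log|\log\varepsilon|$. We treat any number $k\ge2$ of arms and obtain the complete asymptotic expansion, with error $|\log\varepsilon|^{-1+o(1)}$. The proof uses neither SLE nor quantum gravity. We also prove their conjecture that in three dimensions the probability decays like a power of $\varepsilon$, again for every $k\ge 2$.

## 1. Introduction

Let $B$ be Brownian motion in $\mathbb R^d$ started at $0$, and let $\tau$ be its exit time from the unit ball. For $0<\varepsilon<r<1$, let $\mathrm{Arm}_k(\varepsilon,r)$ be the event that the set $B[0,\tau]$ contains $k$ pairwise disjoint curves joining $\{|z|=\varepsilon\}$ to $\{|z|=r\}$. This is the Brownian analogue of the monochromatic arm events of percolation.

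### Previous results

For $d=2$, Cai and Xie [CX, Theorem 1.1 and Remark 1.2] proved that
$$
\mathbb P[\mathrm{Arm}_2(\varepsilon,r)]=\frac{C(r)+o(1)}{\log|\log\varepsilon|}.\tag{1.1}
$$
Their proof rests on exact formulas from SLE and Liouville quantum gravity (LQG) [ARS, CFSX]. To my knowledge, (1.1) is the best previous result. They leave three questions open:

- the probability of $2n$ arms for $n\ge2$, to which their cut-point decomposition does not apply;
- a derivation of (1.1) without LQG;
- the conjecture that for $d=3$ the two-arm probability is $\varepsilon^{\alpha+o(1)}$ with $\alpha\in(0,\infty)$.

We answer all three and sharpen (1.1) to all orders.

### New results

Let $\gamma$ be Euler's constant and put
$$
\Psi(x)=\int_0^1\frac{x^{-v}}{\Gamma(1-v)}\,dv,\qquad x>0 .
$$
Write $e^{\gamma v}/\Gamma(1-v)=\sum_n c_nv^n$. Watson's lemma gives the asymptotic series
$$
\Psi(x)\sim\sum_{n\ge0}\frac{n!\,c_n}{(\log x+\gamma)^{n+1}}\qquad(x\to\infty).\tag{1.2}
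$$

**Theorem 1.** Let $d=2$ and $k\ge2$. There is a constant $a_k\in(0,\infty)$, and for each $r\in(0,1)$ a constant $C_k(r)\in(0,\infty)$, such that as $\varepsilon\to0$,
$$
\mathbb P[\mathrm{Arm}_k(\varepsilon,r)]=C_k(r)\,\Psi\big(a_k|\log\varepsilon|\big)+O\Big(\frac{(\log|\log\varepsilon|)^2}{|\log\varepsilon|}\Big).
$$

In particular, $\mathbb P[\mathrm{Arm}_k(\varepsilon,r)]\sim C_k(r)/\log|\log\varepsilon|$ for every $k\ge2$. So, given two arms, any prescribed number of arms occurs with positive limiting probability.

The next theorem lets both radii vary.

**Theorem 2.** Let $d=2$ and $k\ge2$. Uniformly in $T>t\ge2$,
$$
\mathbb P[\mathrm{Arm}_k(e^{-T},e^{-t})]=1-\int_t^T\Psi\big(a_k(T-u)\big)\frac{du}{u}+O\Big(\frac{\log^3t}{t}\Big)=\frac{\log t}{\log T}+O\Big(\frac1{\log t}\Big).
$$
Moreover, $C_k(e^{-t})=\log(a_kt)+\gamma+O(1/t)$.

**Theorem 3.** We have $a_2=2\sqrt3/\pi$. Hence all terms of the expansion of (1.1) are explicit multiples of the leading constant. With $\Lambda=\log|\log\varepsilon|+\gamma+\log(2\sqrt3/\pi)$,
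$$
\mathbb P[\mathrm{Arm}_2(\varepsilon,r)]=C_2(r)\Big(\frac1\Lambda-\frac{\pi^2}{6\Lambda^3}-\frac{2\zeta(3)}{\Lambda^4}+\cdots\Big).
$$

**Theorem 4.** Let $d=3$ and $k\ge2$. There is $\alpha_k\in(0,\infty)$ such that, for every $r\in(0,1)$,
$$
\mathbb P[\mathrm{Arm}_k(\varepsilon,r)]=\varepsilon^{\alpha_k+o(1)}\qquad(\varepsilon\to0).
$$

Only Theorem 3 uses results of [CX]. We do not obtain closed forms for $C_k(r)$, for $\alpha_k$, or for $a_k$ with $k\ge3$.

### Method

The crossings of successive annuli form a Markov chain indexed by scale, as in the Ray–Knight theorems. In the plane, this chain has a bounded number of crossings at scale $m$ with probability of order $1/m$. Arms are unlikely to be cut at scales with many crossings. We turn this into a renewal equation for operators whose singular part has rank one.

Operator renewal equations of this kind go back to Sarig [Sa] and Gouëzel [Go]. The function $\Psi$ is a variant of the Ramanujan integral that governs planar hitting times; see [Uc].

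Throughout, $k\ge2$ is fixed. Constants $c,C\in(0,\infty)$ may change from line to line.

## 2. Preliminaries

### 2.1 Two classical theorems

**The Menger–Nöbeling theorem** [Wh]. Let $Y$ be a locally connected metric continuum with disjoint closed subsets $Y_1,Y_2$. Suppose that for every set $F$ of fewer than $k$ points, some connected subset of $Y\setminus F$ meets both $Y_1$ and $Y_2$. Then $Y$ contains $k$ disjoint arcs from $Y_1$ to $Y_2$.

By this theorem, curves may be replaced by continua in the definition of our arm events. The events are then $F_\sigma$ conditions on a compact set, so they are measurable.

**Burdzy's theorem** [Bu, Theorem 2.2]. For planar Brownian motion, almost surely there are arbitrarily small $u>0$ with $B[0,u)\cap B(u,1]=\emptyset$.

By scaling, the planar path $B[0,\tau]$ has arbitrarily small cut times. So does $B[0,\infty)$ in $\mathbb R^3$: project onto a plane, and use that $B[1,\infty)$ stays away from $0$.

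Take a cut time $u$ with $B[0,u]\subset\{|z|<r\}$. If $\varepsilon$ is less than the distance from $0$ to the path after time $u$, then every arm passes through $B_u$. Hence
$$
\lim_{\varepsilon\to0}\mathbb P[\mathrm{Arm}_k(\varepsilon,r)]=0,\tag{2.1}
$$
and for $d=3$ this also holds with $B[0,\infty)$ in place of $B[0,\tau]$.

### 2.2 The cylinder

Until Section 7 we take $d=2$. Fix $\delta\in(0,1]$, on which constants may depend. Use the coordinates
$$
(x,\theta)=\delta^{-1}(-\log|z|,\arg z)\in\mathbb R\times\mathbb T,\qquad \mathbb T=\mathbb R/(2\pi/\delta)\mathbb Z .
$$
By the skew-product representation and Williams' time reversal, $B(0,\tau]$ has the law of the range of $W=(X,\Theta)$. Here $X$ is a three-dimensional Bessel process from $0$, and $\Theta$ is an independent stationary Brownian motion on $\mathbb T$. Thus $W$ is the Doob transform of cylinder Brownian motion by the function $x$.

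Call $\{u\}\times\mathbb T$ *level $u$*. For $u<v$, let $A(u,v)$ be the event that the trace contains $k$ disjoint curves joining levels $u$ and $v$. It depends only on the trace in $[u,v]\times\mathbb T$, and
$$
A(t,T)=\mathrm{Arm}_k(e^{-\delta T},e^{-\delta t}).
$$
A *circuit* is a non-contractible Jordan curve.

**Lemma 2.1 (gluing).** Let $u\le n$ and $v\ge n+1$. Suppose the trace contains $k$ disjoint circuits in $(n,n+1)\times\mathbb T$. Then $A(u,n+1)$ and $A(n,v)$ together imply $A(u,v)$.

*Proof.* Each of the $2k$ arms meets each circuit, so the union of these $3k$ curves is a locally connected continuum. After removing fewer than $k$ points, one arm of each family and one circuit remain intact. Their union joins levels $u$ and $v$. Apply the Menger–Nöbeling theorem. ∎

Let $G_n$ be the event that $A(n,n+3)$ holds and that the trace contains $k$ disjoint circuits in each band $(i,i+1)\times\mathbb T$, for $i=n,n+1,n+2$.

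### 2.3 The chain of crossings

The *level-$t$ pieces* of a path are defined successively. Each starts at the next visit to level $t$ and ends at the following visit to level $t-1$. By transience $W$ has finitely many such pieces, say $j$, and the last one is infinite. The angles of their endpoints form the *state at level $t$*:
$$
\xi=(\theta_1,\theta_1',\dots,\theta_{j-1},\theta'_{j-1},\theta_j)\in E_j:=\mathbb T^{2j-1}.
$$
Write $|\xi|=j$ and $E=\bigsqcup_{j\ge1}E_j$. For real $t\ge2$, let $\mu_t$ be the law of the state of $W$ at level $t$.

For $\xi\in E_j$, let $\mathbb P_\xi$ be the law of the following $j$ independent pieces.

- For $i<j$, piece $i$ is Brownian motion from $(0,\theta_i)$, stopped at level $-1$ and conditioned to end at angle $\theta_i'$.
- Piece $j$ is Brownian motion from $(0,\theta_j)$, Doob transformed by $x+1$.

Under $\mathbb P_\xi$, the trace is the union of these pieces. For integers $n\ge0$, list their level-$n$ pieces in order. Let $\xi_n$ be the resulting state and put $Z_n=|\xi_n|$. Let $\mathcal F_n$ be generated by the ordered list of paths left after deleting the level-$n$ pieces. Each remaining path keeps its endpoints and is parametrized from time $0$.

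The $\mathcal F_n$ increase with $n$. *Given $\mathcal F_n$, the level-$n$ pieces, shifted by $-n$, have law $\mathbb P_{\xi_n}$.* This follows from the strong Markov property at the successive hitting times, since a Doob transform does not change the law of a piece with given endpoints. In the same way, the shifted level-$t$ pieces of $W$ have law $\int\mathbb P_\xi\,\mu_t(d\xi)$.

Thus $(\xi_n)$ is a Markov chain. Its kernel $P$ satisfies $\mu_tP^n=\mu_{t+n}$. The trace in $\{x\le n-1\}$ is $\mathcal F_n$-measurable, and the trace in $\{x\ge n\}$ is a function of the level-$n$ pieces.

All the hitting distributions involved have positive densities. Therefore
$$
P^m(\xi,\cdot)\ll\text{Lebesgue measure on }E\ll\mu_t\qquad(m\ge1,\ t\ge2).\tag{2.2}
$$

Start an unconditioned cylinder Brownian motion uniformly on level $0$. Let $\pi_j$ be the law on $E_j$ of the angles of its first $2j-1$ alternating visits to levels $0,-1,0,\dots,0$. For measures, $\|\cdot\|$ denotes the total variation norm.

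**Lemma 2.2.** For all $\xi\in E$, $m,j\ge1$ and $t\ge2$:

(a) $\mathbb P_\xi[(G_0\cap G_1)^c]\le e^{-c|\xi|}$ and $\mathbb P_\xi[G_1^c\cap\dots\cap G_m^c]\le e^{-cm}$;

(b) $\mathbb E_\xi[Z_m^2]^{1/2}\le C|\xi|m$;

(c) $\mu_t(E_j)\le1/t$ and $\big\|\mu_t|_{E_j}-\pi_j/t\big\|\le j/t^2$;

(d) $\big\|P^m(\xi,\cdot)|_{E_j}-\pi_j/m\big\|\le C(|\xi|+j)/m^2$.

*Proof.* The Poisson kernel of $\{x>-1\}$ lies between two positive constants on $\{x\ge-1/2\}$. So, up to a stopping time at which a finite piece is in $\{x\ge-1/2\}$, its law has density between $c$ and $C$ with respect to Brownian motion killed at level $-1$.

(a) Choose a smooth curve in $[-1/4,5]\times\mathbb T$, starting on level $0$, with two properties. It traverses $k$ disjoint segments $[-1/4,5]\times\{\theta\}$. In each of $k$ disjoint sub-bands of each band $(i,i+1)\times\mathbb T$, $0\le i\le3$, it winds around the cylinder and crosses itself transversally.

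Any path uniformly close to this curve realizes $G_0\cap G_1$ by itself. By the support theorem, rotation invariance and the density bound, each finite piece does so with probability at least $c$. So does the infinite piece, whose density is $x+1$. Independence gives the first bound. The second follows because $G_{5i+1}\in\mathcal F_{5i+5}$ and $\mathbb P_\xi[G_{5i+1}^c\mid\mathcal F_{5i}]\le e^{-c}$.

(b) By gambler's ruin and the density bound, a finite piece contains at least $i\ge1$ level-$m$ pieces with probability at most
$$
\frac C{m+1}\Big(\frac m{m+1}\Big)^{i-1}.\tag{2.3}
$$
The infinite piece contains exactly $i$ of them with probability $\frac1{m+1}(\frac m{m+1})^{i-1}$. Now use Minkowski's inequality.

(c) The process $W$ first reaches level $t$ at a uniform angle. From then until the start of its $j$th level-$t$ piece, its density with respect to Brownian motion is the indicator of avoiding level $0$. That event has probability $(1-1/t)^{j-1}$. Afterwards $W$ avoids level $t-1$ forever with probability $1/t$. Hence $\mu_t|_{E_j}\le\pi_j/t$, with total mass $(1-1/t)^{j-1}/t$.

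(d) Let $\xi^*_m$ be the state produced by the infinite piece alone. Its law is obtained from $\mu_{m+1}$ by changing only the law of the first angle.

The angles at which this piece first hits levels $1,2,\dots$ form a rotation-invariant Markov chain. Its transition densities are bounded below uniformly, as one sees by keeping only paths from level $i$ that reach $i+1$ before $i-1$. By Doeblin's argument, the law of $\xi_m^*$ is within $Ce^{-cm}$ of $\mu_{m+1}$.

We have $\xi_m=\xi_m^*$ unless a finite piece reaches level $m$. By (2.3), this has probability at most $C|\xi|/m$. Given the finite pieces, each of the events $\{Z_m=j\}$ and $\{|\xi^*_m|=j\}$ has probability at most $1/(m+1)$. So the laws of $\xi_m$ and $\xi^*_m$, restricted to $E_j$, differ by at most $C|\xi|/m^2$. Conclude by (c). ∎

## 3. A renewal structure

We follow the arms until they fail and then restart. Under $\mathbb P_\xi$, for integers $u\ge0$, put
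$$
\sigma(u)=\min\{m\ge u+2:\ A(u,m-1)\text{ fails}\}\in\mathbb N\cup\{\infty\},\qquad\sigma=\sigma(0).
$$
Let $\mathcal T^u$ be the set of finite terms of the sequence $u,\sigma(u),\sigma(\sigma(u)),\dots$. With $p_x(\xi)=\mathbb P_\xi[\sigma>x]$, we have
$$
\mathbb P[A(t,t+n)]=\mu_t(p_{n+1})\qquad(n=1,2,\dots).\tag{3.1}
$$

The event $G_n$ erases the memory of this procedure.

**Lemma 3.1.** Let $n\ge0$. On $G_n$, the sets $\mathcal T^0\cap[n+3,\infty)$ and $\mathcal T^n\cap[n+3,\infty)$ are equal and contained in $[n+5,\infty)$.

*Proof.* Let $u$ be the largest element of $\mathcal T^0$ not exceeding $n+2$, so that $\sigma(u)\ge n+3$. We claim that $A(u,v)$ and $A(n,v)$ are equivalent for every $v\ge n+3$.

If $u\le n$, then $A(u,n+1)$ holds because $\sigma(u)>n+2$, and we apply Lemma 2.1 in the band $(n,n+1)$. If $u\in\{n+1,n+2\}$, then $A(n,u+1)$ holds on $G_n$, and we apply Lemma 2.1 in the band $(u,u+1)$. This proves the claim.

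Since $A(n,n+3)$ holds, it follows that $\sigma(u)=\sigma(n)\ge n+5$. ∎

Define the kernels
$$
Q_m(\xi,\cdot)=\mathbb P_\xi[\sigma=m,\ \xi_m\in\cdot\,],\qquad U_m(\xi,\cdot)=\mathbb P_\xi[m\in\mathcal T^0,\ \xi_m\in\cdot\,].
$$
Since $\{\sigma=m\}\in\mathcal F_m$, the Markov property gives $U_0=I$ and
$$
U_m=\sum_{i\ge1}\ \sum_{m_1+\dots+m_i=m}Q_{m_1}\cdots Q_{m_i}\qquad(m\ge1).\tag{3.2}
$$
For a signed measure $\nu$ on $E$, put $\|\nu\|_*=\int|\xi|\,|\nu|(d\xi)$.

**Proposition 3.2.** There is a positive measure $\kappa$ on $E$, absolutely continuous with respect to Lebesgue measure and with $\|\kappa\|_*<\infty$, such that for $m\ge1$ and $t\ge2$,
$$
\Big\|U_m(\xi,\cdot)-\frac\kappa m\Big\|_*\le\frac{C|\xi|}{m^2},\tag{3.3}
$$
$$
\Big\|\mu_tU_m-\frac\kappa{t+m}\Big\|_*\le\frac C{(t+m)^2}+\frac{Ce^{-cm}}t.\tag{3.4}
$$

*Proof.* For $l\ge5$ and $l\ge1$ respectively, define
$$
D_l=\{l\in\mathcal T^0\}\cap G_0\cap\bigcap_{1\le i\le l-4}G_i^c,\qquad D_l'=\{l\in\mathcal T^0\}\cap\bigcap_{0\le i\le l-4}G_i^c .
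$$
Let $K_l(\xi,\cdot)=\mathbb P_\xi[D_l,\ \xi_l\in\cdot\,]$, and define $K_l'$ from $D_l'$ in the same way.

Decompose $\{m\in\mathcal T^0\}$ according to the largest $n\in[0,m-4]$ for which $G_n$ holds, if there is one. By Lemma 3.1, on $G_n$ we may replace $\mathcal T^0$ by $\mathcal T^n$, and necessarily $l=m-n\ge5$. The resulting event is $D_l$ for the shifted level-$n$ pieces. Therefore
$$
U_m=\sum_{l=5}^mP^{m-l}K_l+K'_m.\tag{3.5}
$$

Both $D_l$ and $D_l'$ are contained in $(G_0\cap G_1)^c$. For $l\le4$ this is because $l\in\mathcal T^0$ forces $A(0,3)$ to fail. By the two bounds in Lemma 2.2(a), both events have probability at most $Ce^{-c(|\xi|+l)}$. Cauchy–Schwarz and Lemma 2.2(b) then give
$$
\|K_l(\xi,\cdot)\|_*,\ \|K'_l(\xi,\cdot)\|_*\le Ce^{-c(|\xi|+l)}.\tag{3.6}
$$
Set
$$
\kappa=\sum_{l\ge5}\sum_{j\ge1}\pi_jK_l .
$$
Its stated properties follow from (3.6) and (2.2).

For $l\le m/2$, Lemma 2.2(d) gives
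$$
\big\|P^{m-l}(\xi,\cdot)|_{E_j}-\pi_j/m\big\|\le C(|\xi|+j+l)/m^2 .
$$
Apply $K_l$, use (3.6), and sum over $j$ and $l\le m/2$. The total is at most $C|\xi|/m^2$. By (3.6), the kernel $K_m'$ and the terms with $l>m/2$, in (3.5) and in $\kappa$, contribute $O(e^{-cm})$. This proves (3.3).

For (3.4), use $\mu_tP^{m-l}=\mu_{t+m-l}$. For $l\le m/2$, Lemma 2.2(c) gives
$$
\big\|\mu_{t+m-l}|_{E_j}-\pi_j/(t+m)\big\|\le C(j+l)/(t+m)^2,
$$
and we sum as before. The remaining terms contribute $O(e^{-cm}/t)$, by (3.6) and because $\mu_u(E_j)\le1/t$ for $u\ge t$. ∎

## 4. Solving the renewal equation

Let $\mathcal B$ be the Banach space of measurable $f:E\to\mathbb C$ with finite norm $\sup_\xi|f(\xi)|/|\xi|$. For $|s|<1$ and $\eta>0$, put
$$
g(s)=-\log(1-s),\qquad \varphi_s(\xi)=1-\mathbb E_\xi[s^\sigma],\qquad\omega(\eta)=\eta\log(2+1/\eta).
$$
Call a map *$\omega$-continuous* if it has modulus of continuity $C\omega$.

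**Proposition 4.1.** On a neighbourhood of $1$ in the closed unit disc there are $\omega$-continuous maps $s\mapsto H_s\in\mathcal B$ and $s\mapsto b_s\in\mathbb C$ such that $\kappa(H_s)=1$ and, for $|s|<1$,
$$
\varphi_s=\frac{H_s}{g(s)+b_s}.
$$
Moreover, $b_1$ is real, $H_1\ge0$, and $0<\mu_t(H_1)<\infty$ for all $t\ge2$.

*Proof.* **Step 1: $\sigma$ is finite.** Let $p_\infty(\xi)=\mathbb P_\xi[\sigma=\infty]$. By (2.1) and (3.1), $\mu_t(p_\infty)=0$. Since $A(0,m)\subset A(1,m)$, we have $p_\infty\le Pp_\infty$. So (2.2) gives $p_\infty\equiv0$. Thus $\varphi_s\to0$ pointwise as $s\uparrow1$.

**Step 2: an invertible regular part.** By (3.3) and $0\le Q_m\le U_m$, the series $U(s)=\sum_ms^mU_m$ and $Q(s)=\sum_ms^mQ_m$ converge in operator norm on $\mathcal B$ for $|s|<1$. By (3.2),
$$
U(s)^{-1}=I-Q(s),\qquad\text{so}\qquad\varphi_s=U(s)^{-1}\mathbf 1 .
$$
Let $\Pi f=\kappa(f)\mathbf 1$. By (3.3),
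$$
U(s)=g(s)\Pi+R(s),
$$
where the Taylor coefficients of $R$ have norm $O(m^{-2})$. Since $\sum_m m^{-2}\min(2,m\eta)\le C\omega(\eta)$, the map $R$ is $\omega$-continuous on the closed disc.

For real $s_0\in(1/2,1)$, put $g_0=g(s_0)$ and $M(s)=g_0\Pi+R(s)$. Then $M(s_0)=U(s_0)$ is invertible, and
$$
\|M(s_0)^{-1}\|\le1+\|Q(s_0)\|\le1+\|U(s_0)\|\le Cg_0 .
$$
Also $\|M(1)-M(s_0)\|\le C\omega(1-s_0)$. The product of these two bounds tends to $0$ as $s_0\uparrow1$. Fix $s_0$ for which it is less than $1$. Then $M(1)$ is invertible, hence so is $M(s)$ for $s$ near $1$. The map $h_s=M(s)^{-1}\mathbf 1$ is $\omega$-continuous there.

**Step 3: the rank-one correction.** Since $U(s)=M(s)+(g(s)-g_0)\Pi$, we have $U(s)h_s=[1+(g(s)-g_0)\kappa(h_s)]\mathbf 1$. Therefore
$$
h_s=\big[1+(g(s)-g_0)\kappa(h_s)\big]\varphi_s.\tag{4.1}
$$
Suppose $\kappa(h_1)=0$. Then the bracket is $1+O(g(s)\omega(1-s))$, which tends to $1$ as $s\uparrow1$. Step 1 would give $h_1=0$, contradicting $M(1)h_1=\mathbf 1$.

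Hence $\kappa(h_1)\ne0$, and (4.1) gives the claimed formula with
$$
H_s=h_s/\kappa(h_s),\qquad b_s=1/\kappa(h_s)-g_0 .
$$
The function $h_1$ is real, so $b_1$ is real. Also $H_1=\lim_{s\uparrow1}g(s)\varphi_s\ge0$. Since $\kappa(H_1)=1$ and $\kappa\ll\mu_t$, we get $\mu_t(H_1)>0$. Finally, $\|\mu_t\|_*=t$, so $\mu_t(H_1)<\infty$. ∎

To invert the transform we use a Tauberian lemma. Note that $\Psi$ is positive, decreasing and integrable near $0$, and that $|\Psi'(x)|\le\Psi(x)/x$. By Fubini's theorem, for $a>0$ and $\operatorname{Re}\lambda>0$,
$$
\lambda\int_0^\infty e^{-\lambda x}\Psi(ax)\,dx=\int_0^1(\lambda/a)^v\,dv=\frac{1-\lambda/a}{\log(a/\lambda)}.\tag{4.2}
$$

**Lemma 4.2.** Let $p:[0,\infty)\to[0,\infty)$ be nonincreasing. Suppose that on a half-disc $\{\operatorname{Re}\lambda>0,\ |\lambda|<\lambda_0\}$,
$$
\lambda\int_0^\infty e^{-\lambda x}p(x)\,dx=\frac{f(\lambda)}{\log(1/\lambda)+b(\lambda)},
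$$
where $f,b$ are $\omega$-continuous on the closed half-disc and $f(0),b(0)$ are real. Then, with $a=e^{b(0)}$,
$$
p(x)=f(0)\Psi(ax)+O(x^{-1}\log^2x)\qquad(x\to\infty).
$$

*Proof.* Extend $p$ and $\Psi$ by $0$ on the negative axis. Let $\Delta(x)=p(x)-f(0)\Psi(ax)$, let $\widehat\Delta$ be its Laplace transform, and write $\ell=\log(1/\lambda)$. By (4.2),
$$
F(\lambda):=\lambda\widehat\Delta(\lambda)=\frac{f(\lambda)-f(0)}{\ell+b(\lambda)}-\frac{f(0)(b(\lambda)-b(0))}{(\ell+b(\lambda))(\ell+b(0))}+\frac{f(0)\lambda/a}{\ell+b(0)} .
$$
Shrink $\lambda_0$ so that every factor in a denominator has modulus at least $\frac12\log(1/|\lambda|)\ge1$. Each numerator is $\omega$-continuous and vanishes at $0$. Hence $|F(\lambda)|\le C|\lambda|$, so $\widehat\Delta$ is bounded on the half-disc. It extends continuously to the boundary away from $0$.

For $2\eta\le|y|\le\lambda_0/2$, the same formula gives
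$$
|F(iy+i\eta)-F(iy)|\le C\omega(\eta)+C\omega(|y|)\big(\omega(\eta)+\eta/|y|\big)\le C\omega(\eta).
$$
Consequently
$$
|\widehat\Delta(iy+i\eta)-\widehat\Delta(iy)|\le C\omega(\eta)/|y|.\tag{4.3}
$$

Choose a probability density $\chi$ on $\mathbb R$ with $\chi(u)\le Ce^{-c\sqrt{|u|}}$ whose Fourier transform $\widetilde\chi$ is supported in $[-\lambda_0/4,\lambda_0/4]$. Ingham's product $\prod_{n\ge1}\big(\frac{\sin(\beta u/n^2)}{\beta u/n^2}\big)^2$, normalized and with $\beta$ small, has these properties. Put $D(y)=\widehat\Delta(iy)\widetilde\chi(y)$.

Apply Fourier inversion to $(e^{-v\cdot}\Delta)*\chi$ and let $v\downarrow0$. Dominated convergence gives
$$
\Delta*\chi(x)=\frac1{2\pi}\int e^{ixy}D(y)\,dy .
$$
Shifting $y$ by $\eta=\pi/x$ changes the sign of the exponential. By (4.3) and the boundedness of $D$,
$$
|\Delta*\chi(x)|\le\frac1{4\pi}\int|D(y+\eta)-D(y)|\,dy\le C\omega(\eta)\log(1/\eta)\le \frac{C\log^2x}x.\tag{4.4}
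$$

Let $u_0=K\log^2x$, with $K$ so large that the supremum and the integral of $\chi$ over $\{|u|>u_0\}$ are at most $1/x$. Monotonicity of $p$ gives
$$
p*\chi(x+u_0)-C/x\le p(x)\le p*\chi(x-u_0)+C/x .
$$
The bound on $\Psi'$ gives $(\Psi(a\,\cdot)*\chi)(x\pm u_0)=\Psi(ax)+O(u_0/x)$. Together with (4.4), this proves the lemma. ∎

## 5. Proofs of Theorems 1 and 2

Let $\nu$ be $\mu_t$ or $\kappa$. Then
$$
\lambda\int_0^\infty e^{-\lambda x}\nu(p_x)\,dx=\nu(\varphi_{e^{-\lambda}}).
$$
The function $g(e^{-\lambda})-\log(1/\lambda)$ is analytic near $0$ and vanishes there. So Proposition 4.1 and Lemma 4.2 give, with $a=e^{b_1}$,
$$
\nu(p_x)=\nu(H_1)\Psi(ax)+O_\nu(x^{-1}\log^2x).\tag{5.1}
$$

**Proof of Theorem 1.** Fix $t\ge2$. Combine (3.1), (5.1), monotonicity in $T$, and the bound on $\Psi'$. This gives
$$
\mathbb P[A(t,T)]=\mu_t(H_1)\Psi(aT)+O(T^{-1}\log^2T).
$$
This is the theorem for $r=e^{-\delta t}$, with $C_k(r)=\mu_t(H_1)\in(0,\infty)$ and $a_k=a/\delta$. Every $r\in(0,1)$ is covered by taking $\delta$ small.

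It remains to check that $a_k$ does not depend on $\delta$. The radius $r=e^{-2}$ is covered by every $\delta\in(0,1]$. By (1.2), the first two terms of the expansion at this radius determine $a_k$. ∎

**Proof of Theorem 2.** Take $\delta=1$, so $a=a_k$. Decomposing at the last point of $\mathcal T^0\cap[0,n]$ gives $\mathbf 1=\sum_{m=0}^nU_mp_{n-m}$. Integrate against $\mu_t$ and use (3.4):
$$
\mu_t(p_n)=1-\sum_{i=0}^{n-1}\frac{\kappa(p_i)}{t+n-i}+O(1/t).\tag{5.2}
$$
By (3.1) and $p_1=\mathbf 1$, the probability $\mathbb P[A(t,T)]$ lies between two values $\mu_t(p_n)$ with $T-t\le n\le T-t+2$. By (5.1) and $\kappa(H_1)=1$,
$$
\kappa(p_i)=\int_i^{i+1}\Psi(ax)\,dx+O\Big(\frac{\log^2(i+2)}{i+1}\Big).
$$
In (5.2), these error terms sum to $O(T^{-1}\log^3T)=O(t^{-1}\log^3t)$. The integrals of $\Psi(a\,\cdot)$ over unit intervals are bounded, so the main terms sum to
$$
\int_0^{T-t}\frac{\Psi(ax)}{T-x}\,dx+O(1/t).
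$$
This proves the first equality.

For the second, split the integral in the theorem at $u=\max(t,T/2)$. For $u\le T/2$ we have $\Psi(a(T-u))=1/\log T+O(1/\log^2T)$. The range $u>T/2$ contributes at most $\frac2T\int_0^T\Psi(ax)\,dx=O(1/\log T)$. So the integral equals $1-\log t/\log T+O(1/\log T)$.

Finally, $U(s)H_s=(g(s)+b_s)\mathbf 1$. Integrating against $\mu_t$ and using (3.4) gives
$$
g(s)+b_s=\mu_t(H_s)+\sum_{m\ge1}\frac{s^m}{t+m}+O(1/t),
$$
uniformly for $s$ near $1$. Letting $s\uparrow1$,
$$
C_k(e^{-t})=b_1+\sum_{m\ge1}\Big(\frac1m-\frac1{t+m}\Big)+O(1/t)=\log(a_kt)+\gamma+O(1/t).\qquad∎
$$

## 6. Proof of Theorem 3

We use the layer structure of [CX, Section 3]. The path splits at cut times $\tau=s_0>t_1>s_1>t_2>\cdots\downarrow0$. The portions $B[s_n,t_n]$ surround $0$, and the portions $B[t_n,s_{n-1}]$ do not.

Let $\ell_n$ be the outer boundary of $B[s_n,t_n]$, and let $\tilde\ell_n$ be the boundary of its complementary component containing $0$. With $\tilde\ell_0$ the unit circle, the loops $\tilde\ell_0,\ell_1,\tilde\ell_1,\dots$ are nested. Let $N$ be the number of loops $\ell_n$ that meet $\{|z|>1/2\}$. Put $J_n=\log(\mathrm{CR}(\ell_n)/\mathrm{CR}(\tilde\ell_n))$, where CR is the conformal radius seen from $0$. Write $\mathsf p(T)=\mathbb P[\mathrm{Arm}_2(e^{-T},1/2)]$.

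Cai and Xie prove the following.

1. (Lemma 3.5.) The variable $J_n$ is independent of $\ell_n$ and has the law of $J_1$.
2. (Proposition 3.2.) With $y=\sqrt{1-12\lambda}$ and $w=\tan^2(\pi y/12)$, for $0<\lambda<1/12$,
$$
\mathbb E e^{-\lambda J_1}=\frac{\sin(\pi y/2)}y-\frac{2\sqrt3\,\sin(\pi y/3)}{y\,\log\frac{(2+\sqrt3)^2-w}{1-(2+\sqrt3)^2w}} .
$$
3. (Lemma 4.3 and its proof.) The variable $N$ has an exponential tail, and $S=\mathbb EN>0$.
4. (Equation (4.6).) We have $\mathsf p(T)\ge\mathbb P[J_1>T]\sum_{n\ge1}\mathbb P[n\le N,\ \mathrm{dist}(0,\tilde\ell_{n-1})>e^{-T}]$.

As $\lambda\downarrow0$, we have $w=(2-\sqrt3)^2(1-4\pi\lambda+O(\lambda^2))$. So item 2 gives
$$
1-\mathbb Ee^{-\lambda J_1}=\frac3{\log\big(2\sqrt3/(\pi\lambda)\big)}+O(\lambda).\tag{6.1}
$$

Let $T$ be large and $L=\sqrt T$. Let $\mathcal O$ be the event that the trace contains a circuit $c_1$ in $\{e^{-L}<|z|<1/2\}$ and a circuit $c_2$ in $\{e^{-T}<|z|<e^{L-T}\}$. By Lemma 2.2(a), $\mathbb P[\mathcal O^c]\le Ce^{-cL}$.

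A nondegenerate continuum in the trace that no single point disconnects lies on one side of each cut time. It therefore lies in a single portion of the path. If it surrounds $0$, that portion is some $B[s_n,t_n]$.

*Lower bound.* On $\mathcal O$, we have $c_1\subset B[s_i,t_i]$ for some $i$. By nesting, $N\le i$, and $\mathrm{dist}(0,\tilde\ell_{n-1})\ge e^{-L}$ for all $n\le i$. So the sum in item 4 is at least $\mathbb E[N;\mathcal O]$. Item 3 and Cauchy–Schwarz give
$$
\mathsf p(T)\ge S\,\mathbb P[J_1>T]-Ce^{-cL}.\tag{6.2}
$$

*Upper bound.* Suppose that $\mathcal O$ and the two-arm event both hold. Take the union of $c_1$, $c_2$ and two disjoint arcs, one in each arm, joining $c_1$ to $c_2$. No single point disconnects this union, so it lies in some $B[s_n,t_n]$. Monotonicity of the conformal radius gives $J_n\ge T-2L$.

One of the two arms avoids $B_{t_n}$. It meets $c_1$, so it lies in $B[0,t_n)$. Hence $B$ reaches radius $1/2$ strictly before $t_n$, and almost surely exceeds that radius before $t_n$. Thus $n\le N$. By item 1 and a union bound,
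$$
\mathsf p(T)\le S\,\mathbb P[J_1\ge T-2L]+Ce^{-cL}.\tag{6.3}
$$

Apply (6.2) at $T$ and (6.3) at $T+3\sqrt T$. With Theorem 1 and the bound on $\Psi'$, this yields
$$
S\,\mathbb P[J_1>T]=C_2(\tfrac12)\Psi(a_2T)+O(T^{-1/2}).
$$
Taking Laplace transforms and using (4.2),
$$
S\big(1-\mathbb Ee^{-\lambda J_1}\big)=\frac{C_2(1/2)}{\log(a_2/\lambda)}+O(\lambda^{1/2}).
$$
Comparison with (6.1) gives $C_2(1/2)=3S$, as found in [CX], and $a_2=2\sqrt3/\pi$. The stated expansion follows from (1.2) and the identity $e^{\gamma v}/\Gamma(1-v)=\exp(-\sum_{n\ge2}\zeta(n)v^n/n)$. ∎

## 7. Proof of Theorem 4

Let $d=3$ and fix $\rho\in(1,1/r)$. Level $n\in\mathbb Z$ now means the sphere of radius $\rho^n$. We first run $B$ forever.

Define the level-$n$ pieces, their number $Z_n$, the $\sigma$-fields $\mathcal F_n$ and the events $A(u,v)$ as in Section 2. The state $\xi_n$ lists the directions of the endpoints of the pieces. The Markov property of Section 2.3 holds for the same reason, the last piece now being conditioned never to return to level $n-1$.

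By scaling, the chain $(\xi_n)$ is stationary. Call its kernel $P$ and its one-dimensional law $\mu$. The return probability from level $n$ to level $n-1$ is $1/\rho$, so
$$
\mu(|\xi|=j)=(1-1/\rho)\rho^{-(j-1)}.\tag{7.1}
$$
Put $q(n)=\mathbb P[A(0,n)]$. This is nonincreasing, and it tends to $0$ by (2.1) and scaling.

**Step 1: a lower bound.** Fix $k$ disjoint open circular cones with vertex $0$. Force $B$ to cross between levels $-1$ and $N+1$ inside each cone in turn, alternately outwards and inwards. This takes $O(N)$ moves between balls at neighbouring scales. By scaling and the support theorem, each move has probability at least $c$. Hence
$$
q(N)\ge e^{-CN}\qquad(N\ge1).\tag{7.2}
$$

**Step 2: bounding the number of crossings.** After $B$ first hits level $0$, the successive distinct levels it visits form a nearest-neighbour walk $(Y_i)$. This walk steps up with probability $\rho/(1+\rho)$. Thus $\mathbb E\rho^{-Y_i/2}=\vartheta^i$, where $\vartheta=2\sqrt\rho/(1+\rho)<1$.

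For $n\ge1$, $Z_n$ counts the steps from $n-1$ to $n$. Therefore
$$
\mathbb P\Big[\sum_{n=1}^NZ_n>KN\Big]\le\sum_{i>KN}\mathbb P[Y_i\le N]\le\frac{\rho^{N/2}\vartheta^{KN}}{1-\vartheta}.
$$
By (7.2), we can fix $K$ so large that
$$
\mathbb P\Big[A(0,N),\ \sum_{n=1}^NZ_n\le KN\Big]\ge\frac{q(N)}2\qquad(N\ge1).\tag{7.3}
$$

**Step 3: decoupling.** Consider the list of endpoints that one level-$0$ piece contributes to $\xi_1$. Its density depends on the endpoints of that piece through at most three factors. These are exit densities of the shell between levels $-1$ and $1$ from points of level $0$, and the normalizing hitting density of level $-1$ from level $0$. All of them lie between two positive constants.

Hence $P(\xi,\cdot)\le C^jP(\xi',\cdot)$ whenever $|\xi|=|\xi'|=j$. Integrate over such $\xi'$ against $\mu$, and use (7.1) and $\mu P=\mu$. This gives $P(\xi,\cdot)\le C_1^{|\xi|}\mu$ for a fixed constant $C_1\ge1$. So for $m\ge3$,
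$$
\mathbb P[A(n+1,n+m-1)\mid\mathcal F_n]\le C_1^{Z_n}q(m-2).\tag{7.4}
$$
The event on the left belongs to $\mathcal F_{n+m}$.

**Step 4: existence of the exponent.** Let $N=(J+1)m$ with $J\ge1$. For an offset $o\in\{1,\dots,m\}$, put $n_i=o+im$ for $0\le i<J$. Successive conditioning in (7.4) gives
$$
\mathbb E\prod_{i<J}C_1^{-Z_{n_i}}\mathbf 1_{A(n_i+1,\,n_i+m-1)}\le q(m-2)^J .
$$
On the event in (7.3), all these arm events hold, and some offset satisfies $\sum_iZ_{n_i}\le K(J+1)$. Hence
$$
q(N)\le2m\,C_1^{K(J+1)}q(m-2)^J .
$$
Let $J\to\infty$ and use monotonicity of $q$:
$$
\limsup_{N\to\infty}\frac{\log q(N)}N\le\frac{\log\big(C_1^Kq(m-2)\big)}m\qquad(m\ge3).
$$
Taking the lower limit in $m$ shows that $\lim_N N^{-1}\log q(N)$ exists. It is finite by (7.2). It is strictly negative because $C_1^Kq(m-2)<1$ for large $m$. Write it as $-\alpha_k\log\rho$.

By monotonicity, $B[0,\infty)$ contains $k$ disjoint arms from radius $1$ to radius $R$ with probability $R^{-\alpha_k+o(1)}$. So $\alpha_k$ depends on neither $\rho$ nor $r$.

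**Step 5: stopping the path.** Let $\tilde q(n)=\mathbb P[\mathrm{Arm}_k(r\rho^{-n},r)]$, which is nonincreasing in $n$. By scaling, it is the probability of $A(0,n)$ for $B$ stopped at radius $\rho^n/r>\rho^{n+1}$. In particular $\tilde q(n)\le q(n)$.

Given $\mathcal F_{n+1}$, each finite level-$(n+1)$ piece independently stays inside that radius with probability at least some $c_1\in(0,1)$. Indeed, this probability is a ratio of two positive continuous hitting densities. If all finite pieces do so, stopping does not change the trace in the closed ball of radius $\rho^n$. Since $A(0,n)\in\mathcal F_{n+1}$,
$$
\tilde q(n)\ge\mathbb E\big[c_1^{Z_{n+1}};\,A(0,n)\big].
$$

Let $M=\lceil\sqrt N\rceil$. On the event in (7.3) with $N+M$ in place of $N$, some $n\in[N,N+M-1]$ has $Z_{n+1}\le2KM$. Therefore
$$
\tfrac12\,q(N+M)\le M\,c_1^{-2KM}\,\tilde q(N).
$$
Thus $\tilde q(N)=\rho^{-\alpha_kN+o(N)}$. Monotonicity in $\varepsilon$ completes the proof. ∎
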